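\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{quoted}{Theorem}

\def\tr{\operatorname{tr}}
\def\osc{\operatorname{osc}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\AD{\mathrm{A\!D}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}

\title{Sharp conditions for the edge limit of corners of time-dependent Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sodin found the edge scaling limit of the corners of a time-dependent Wigner
matrix with symmetric subgaussian entries, in the sense of finite-dimensional
marginals. We prove his theorem without symmetry and under the optimal tail
condition of Lee and Yin. For entries with mildly regular paths, we also give a
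necessary and sufficient condition for locally uniform convergence in both
parameters. This condition is strictly stronger: it can fail for a reversible
dynamics which preserves the Gaussian Orthogonal Ensemble.
\end{abstract}

\section{Introduction}

Let $H_\tau=(H_\tau(i,j))_{i,j\ge1}$ $(-1\le\tau\le1)$ be an infinite Hermitian
matrix whose entries on and above the diagonal are independent random processes.
We fix $\beta\in\{1,2\}$ and assume throughout that
\begin{enumerate}
\item[H1)] all the entries are centred, and $\EE|H_\tau(i,j)|^2=1$ for $i\ne j$.
If $\beta=1$, the entries are real; if $\beta=2$, then
$\EE H_\tau(i,j)H_{\tau'}(i,j)=0$ for $i\ne j$;
\item[H2)] $\EE H_\tau(i,j)\overline{H_{\tau'}(i,j)}=1-|\tau-\tau'|+o(|\tau|+|\tau'|)$,
uniformly in $i\ne j$;
\item[H3)] $\sup_{i,\tau}\PP\{|H_\tau(i,i)|>R\}=o(R^{-2})$ as $R\to\infty$.
\end{enumerate}
Sodin \cite{S} proved that the largest eigenvalues of the corners of $H_\tau$ have
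a universal scaling limit if the entries are also symmetric and
subgaussian.\footnote{The exact normalisation of the variance is implicit in
\cite{S}. Multiplying $H_\tau$ by $1+|\tau|^{3/2}$ preserves the assumptions
stated there, but shifts (\ref{eq:scaling}) by about $2|s|^{3/2}M^{1/6}$.}
He raised the problem of extending this to the generality of the theorem of Lee
and Yin \cite{LY}, and suggested that the convergence also holds in a Skorokhod
space. We address both questions.

\paragraph{Example 1: Dyson Brownian motion} Here $H_\tau$ is a stationary
Gaussian process. At each time it belongs to the Gaussian Orthogonal ($\beta=1$)
or Unitary ($\beta=2$) Ensemble (GOE, GUE), so the diagonal entries have variance
$2/\beta$. The correlation of an entry at times $\tau$ and $\tau'$ is
$e^{-|\tau-\tau'|}$.

\paragraph{Example 2: Resampling} Take a matrix which satisfies H1) and H3) and
does not depend on time. Replace each entry with an independent copy whenever
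its own Poisson clock of rate one rings.

\paragraph{Edge scaling} Let $\xi_1(\tau,N)\ge\xi_2(\tau,N)\ge\cdots$ be the
eigenvalues of the corner $(H_\tau(i,j))_{i,j\le N}$. For a large integer $M$, put
$N(t)=\lfloor M+2tM^{2/3}\rfloor$ and
\begin{equation}\label{eq:scaling}
{}_M\lambda_j(s,t)=M^{1/6}\Big(\xi_j\big(sM^{-1/3},N(t)\big)-2\sqrt{N(t)}\Big)~,
\qquad {}_M\Lambda=({}_M\lambda_j)_{j\ge1}~.
\end{equation}
In \cite{S}, linear interpolation in $t$ is used in place of the integer part. We
shall see in Section~\ref{s:pf} that this makes no difference. We use the
following part of \cite{S}, which also serves as the definition of the limit.

\begin{quoted}[{\cite[Theorems 1 and 2]{S}}]
For the matrix of Example~1, the finite-dimensional marginals of the
(interpolated) process ${}_M\Lambda$ converge to those of a process
$\AD_\beta(s,t)=(\lambda_1(s,t)\ge\lambda_2(s,t)\ge\cdots)$. At each point,
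$\AD_\beta$ is the Airy$_\beta$ point process. Its joint distribution at two
points depends only on the $\ell_1$ distance between them.
\end{quoted}

We call $H$ \emph{homogeneous} if the processes $H_\bullet(i,j)$, $i<j$, are
identically distributed, and the distribution of $H_\tau(1,2)$ does not depend
on $\tau$. The condition of Lee and Yin reads
\begin{equation}\tag{LY}
\lim_{R\to\infty}R^4\sup_{i\ne j}\,\sup_{\tau}\,\PP\{|H_\tau(i,j)|>R\}=0~.
\end{equation}

\begin{thm}\label{thm:fdd}
If (LY) holds, then ${}_M\Lambda\to\AD_\beta$ in the sense of finite-dimensional
marginals. For homogeneous $H$, the condition (LY) is also necessary.
\end{thm}

We say that ${}_M\Lambda\to\AD_\beta$ \emph{locally uniformly} if the marginals
converge and, for all $j$, $T$ and $\epsilon>0$,
\begin{equation}\label{eq:equi}
\lim_{\sigma\to0}\limsup_{M\to\infty}\,\PP\Big\{
\sup_{q,q'\in[-T,T]^2,\ \|q-q'\|_1\le\sigma}
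|{}_M\lambda_j(q)-{}_M\lambda_j(q')|>\epsilon\Big\}=0~.
\end{equation}
The limit has a continuous modification, so this amounts to convergence in
distribution in the Skorokhod space over every square. We call $H$
\emph{regular} if its entries have c\`adl\`ag paths and, for some $C,\gamma>0$,
\begin{enumerate}
\item[R1)] $|1-\EE H_\tau(i,j)\overline{H_{\tau'}(i,j)}|\le C|\tau-\tau'|$ for $i\ne j$;
\item[R2)] $\PP\{\osc_J H_\bullet(i,j)>|J|^\gamma\}\le C|J|^\gamma$ for all $i,j$
and all intervals $J$;
\item[R3)] $\sup_i\PP\{\sup_\tau|H_\tau(i,i)|>R\}=o(R^{-2})$.
\end{enumerate}
Here $\osc_J$ is the oscillation on $J$, and $\gamma$ may be arbitrarily small.
The tail condition which governs locally uniform convergence is
\begin{equation}\tag{LY$^*$}
\lim_{R\to\infty}R^4\sup_{i\ne j}\,
\PP\Big\{\sup_{|\tau|\le TR^{-2/3}}|H_\tau(i,j)|>R\Big\}=0
\quad\text{for every $T>0$.}
\end{equation}

\begin{thm}\label{thm:func}
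Let $H$ be regular. If (LY) and (LY$^*$) hold, then ${}_M\Lambda\to\AD_\beta$
locally uniformly. If $H$ is also homogeneous, then locally uniform convergence
holds if and only if (LY$^*$) does.
\end{thm}

For the natural dynamics, regularity comes for free.

\begin{cor}\label{cor}
\begin{enumerate}
\item In Example~2, (LY) implies locally uniform convergence. In particular
(take $s=0$), the corners of a single Wigner matrix obey the functional limit
theorem under (LY), which is necessary if the off-diagonal entries are
identically distributed.
\item Suppose that the entries above the diagonal are copies of a c\`adl\`ag
process $f(Z_\tau)$, where $Z$ is a stationary reversible Markov process, and
that the diagonal is c\`adl\`ag and satisfies R2) and R3). Then locally uniform
convergence holds if and only if (LY$^*$) does.
\end{enumerate}
\end{cor}

The next statement shows that neither (LY$^*$) nor regularity can be omitted.
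Both of its examples satisfy the assumptions of \cite{S}. Under those
assumptions alone, convergence in the Skorokhod space is therefore false.

\begin{thm}\label{thm:counter}
In each of the following classes there is a matrix with symmetric c\`adl\`ag
entries, satisfying H1)--H3), for which $\sup_{|s|\le2}{}_M\lambda_1(s,0)$ is
not tight:
\begin{enumerate}
\item regular matrices whose entries are stationary reversible Markov processes,
and which belong to the GOE at each time;
\item real matrices with uniformly bounded entries.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:fdd} is derived from an invariance principle, which applies to
arbitrary principal submatrices (as in the work of Borodin \cite{B}) and does not
use H2). The \emph{Gaussian counterpart} of $H$ is the Hermitian matrix $W_\tau$
with independent centred Gaussian entry processes, which have the same
covariances as those of $H$ above the diagonal, and are as in Example~1 on the
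diagonal. At each time, $W_\tau$ is a GOE or GUE matrix.

\begin{thm}\label{thm:inv}
Assume H1), H3) and (LY), and fix $k,J\ge1$. For $p\le k$, let $\tau_p\in[-1,1]$
and $I_p\subset\{1,\dots,2M\}$ depend on $M$ in any way, with $\#I_p\ge M/2$. Let
$\xi_{p,j}$ be the $j$-th largest eigenvalue of $(H_{\tau_p}(a,b))_{a,b\in I_p}$,
and set
\[ v^H=\Big(M^{1/6}\big(\xi_{p,j}-2\sqrt{\#I_p}\big)\Big)_{p\le k,\ j\le J}~. \]
Then $\EE f(v^H)-\EE f(v^W)\to0$ for every bounded continuous $f$.
\end{thm}

We do not treat $\beta=4$, and we do not claim that R1)--R3) are the weakest
possible regularity conditions.

\subsection{Previous results}

\paragraph{One matrix} Soshnikov \cite{Sosh} proved edge universality for
symmetric subgaussian entries. After the work of Tao and Vu \cite{TV} and of
Erd\H{o}s, Yau and Yin \cite{EYY}, Lee and Yin \cite{LY} showed that (LY) is
necessary and sufficient for identically distributed entries, assuming that the
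diagonal has finite variance. Theorem~\ref{thm:fdd} at a single point recovers
their result.

\paragraph{Invariant ensembles} The edge limit of GUE corners was found by
Forrester and Nagao \cite{FN}. For Dyson Brownian motion and for Gaussian
$\beta$-corners, locally uniform convergence in one parameter is known for all
$\beta>0$; see Gorin, Xu and Zhang \cite{GXZ} and the references there. Huang,
Xu and Xu \cite{HXX} extended it to general initial data and to other particle
systems with explicit transition laws. The eigenvalues of a non-Gaussian matrix
have no such structure.

\paragraph{Non-Gaussian corners and dynamics} Besides the theorem described
above, \cite[Theorem~3]{S} gives a functional limit theorem in $t$ alone, for
matrices with unimodular off-diagonal entries and zero diagonal. More general
parameter spaces are discussed in \cite{Sicm}. The closest later work is that of
Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK}. They proved
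universality of the joint edge statistics of a Wigner matrix and of a minor at
distance of order $N^{2/3}$. They do not assume symmetry, but all moments are
finite, there is no time parameter, and the statement is finite-dimensional. We
know of no earlier functional limit theorem of this kind in two parameters, or
for a non-Gaussian evolution of the entries.

\paragraph{Methods} We use the Lindeberg (Green function) comparison method of
\cite{TV,EYY}. Third order terms are known to be small at the edge for reasons
of parity \cite{EYY,SX}. Here we exploit the parity by symmetrising one row. The
comparison then needs only a bound on the resolvent entries, and no rigidity
estimate for non-Gaussian matrices. To compare polynomially many matrices at
once we use a smoothed maximum, as in \cite{CCK,LLM}. Lemma~\ref{l:local} follows
the usual proof of the weak local law \cite{EKYY}, with the large entries treated
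separately (cf.\ \cite{A}). Lemma~\ref{l:loop} is a simple instance of the loop
equation estimates of \cite{BMP}. Martingales in the size of the corner were
used for individual eigenvalues in \cite{BCEHK,BCEHK2}; we use one for the
characteristic polynomial.

\subsection{Plan of the following sections}

In Section~\ref{s:count} we encode the eigenvalues by the argument of the
characteristic polynomial, and prove the a priori bounds. Section~\ref{s:comp}
contains the comparison with the Gaussian counterpart, and Section~\ref{s:cont}
the continuity estimates for the latter. The results stated above are proved in
Section~\ref{s:pf}.

\paragraph{Notation} We fix $\kappa=1/100$. Constants $C$ do not depend on $M$,
which is always assumed to be large. For a random variable, $\|\cdot\|_p$
($p\ge2$) is the $L^p$ norm. For a vector, matrix or tensor, $\|\cdot\|_1$ is the
sum of the absolute values of the entries.

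\section{The argument of the characteristic polynomial}\label{s:count}

In this section $X$ is an $N\times N$ Hermitian matrix, $M/2\le N\le2M$, with
eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Put
\[ G(z)=(X-z)^{-1}~,\qquad m(z)=\frac1N\tr G(z)~,\qquad \Im G=\frac{G-G^*}{2i}~. \]
We rescale by $\lambda_j=M^{1/6}N^{1/2}(\mu_j-2)$ and
$z(\zeta)=2+\zeta M^{-1/6}N^{-1/2}$. The parameter $\zeta$ always ranges over a
compact subset of the open upper half-plane, on which constants may depend.
Define
\[ L(\zeta)=\sum_j\arg(z(\zeta)-\mu_j)=\sum_j\arg(\zeta-\lambda_j)~,
\qquad \arg\in(0,\pi)~. \]
Two combinations of these functions will be used:
\[\begin{split}
Y&=L(-1+i)-L(1+i)=\sum_j\int_{-1}^1\frac{du}{1+(\lambda_j+u)^2}
\asymp\sum_j\frac1{1+\lambda_j^2}~,\\
n(E)&=\frac1\pi\big(2L(E+i\eta)-L(E+2i\eta)\big)~.
\end{split}\]

\begin{lemma}\label{l:count}
For any $K,\ell>0$ there is $\eta>0$ such that, if $Y\le K$ and $|E|\le K$, then
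for every $j$
\[ \lambda_j\ge E+\ell\ \Longrightarrow\ n(E)\ge j-\tfrac14~,\qquad
\lambda_j\le E-\ell\ \Longrightarrow\ n(E)\le j-\tfrac34~. \]
\end{lemma}

\begin{proof}
We have $n(E)=\sum_j\varphi((\lambda_j-E)/\eta)$, where
\[ \varphi(u)=\frac12+\frac1\pi\Big(2\arctan u-\arctan\frac u2\Big)~,\qquad
\varphi'(u)=\frac{6}{\pi(1+u^2)(4+u^2)}~. \]
Thus $\varphi$ increases from $0$ to $1$, and $\varphi(-u)=1-\varphi(u)\le u^{-3}$
for $u>0$. The terms with $|\lambda_j-E|\ge\ell$ therefore differ from
$\one\{\lambda_j>E\}$ by at most $C_{K,\ell}\eta^3Y$ in total. Choose $\eta$ to
make this at most $1/4$.
\end{proof}

Next, set
\[ \mathcal D=\{1\le\Re z\le3,\ M^{-1+\kappa}\le\Im z\le1\}~,\qquad
\Gamma(X)=\max_{z\in\mathcal D}\max_{a,b}|G_{ab}(z)|~. \]

\begin{lemma}\label{l:pert}
Let $V,V_1,V_2,\dots$ be Hermitian matrices.
\begin{enumerate}
\item If $\Gamma(X)\|V\|_1\le1/2$, then $\Gamma(X+V)\le2\Gamma(X)$.
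\item Suppose that $\Gamma(X)\le10$ and $Y\le2M^\kappa$. Then, with
$\Psi=CM^{-1/3+2\kappa}$, the directional derivatives in $X$ satisfy
\begin{equation}\label{eq:der}
|\partial_{V_1}\cdots\partial_{V_k}L(\zeta)|\le k!\,10^{k-1}\Psi\prod_r\|V_r\|_1
\qquad(k\ge1)~.
\end{equation}
If moreover $\|V\|_1\le1/20$, then $L(\zeta)$ changes by at most $\Psi$ when $X$
is replaced with $X+V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the Neumann series, since the entries of $(GV)^kG$
are bounded by $\Gamma^{k+1}\|V\|_1^k$.

Let $u_j$ be the normalised eigenvectors of $X$. For $\mu_j\in[1,3]$,
\[ |u_j(a)|^2\le M^{-1+\kappa}\Im G_{aa}(\mu_j+iM^{-1+\kappa})\le10M^{-1+\kappa}~. \]
At $z=z(\zeta)$ we have $\Im(\mu_j-z)^{-1}\le CM^{2/3}/(1+\lambda_j^2)$, and the
eigenvalues outside $[1,3]$ contribute $O(M^{-2/3})$ to $\Im G_{aa}$. Hence
$\Im G_{aa}\le\Psi$. Since $\Im G$ is positive definite, all its entries are
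bounded by $\Psi$.

The derivative in (\ref{eq:der}) is a sum of $(k-1)!$ terms of the form
\[ \pm\frac1{2i}\big[\tr(GV_{r_1}\cdots GV_{r_k})-\tr(G^*V_{r_1}\cdots G^*V_{r_k})\big]~. \]
By telescoping, each of them is a sum of $k$ traces containing one factor $\Im G$
and $k-1$ factors $G$ or $G^*$. This proves (\ref{eq:der}). For the last claim,
sum the Taylor series in $u$ of $L$ at $X+uV$. It converges to the function at
$u=1$, because $1+uGV$ is invertible for $|u|<2$.
\end{proof}

The next lemma allows entries of any size $o(1)$.

\begin{lemma}\label{l:local}
Let the entries of $X$ on and above the diagonal be independent and bounded by
$\delta_M\to0$. Suppose that, for $a\ne b$,
\[ |\EE X_{ab}|+\big|\EE|X_{ab}|^2-1/N\big|\le CM^{-2}~,\qquad
\EE|X_{ab}|^4\le CM^{-2+\kappa}~. \]
Then $\PP\{\Gamma(X)>5\}\le M^{-D}$ for every $D$ and all
$M\ge M_0(D,C,(\delta_M))$.
\end{lemma}

\begin{proof}
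Fix $z\in\mathcal D$ and an index $a$. Let $G^{(a)}$ be the resolvent of $X$ with
the $a$-th row and column removed, and let $\mathbf x=(X_{ca})_{c\ne a}$. Put
$B=G^{(a)}$ if all the entries of $G^{(a)}$ are bounded by $6$, and $B=0$
otherwise. Then $B$ is independent of $\mathbf x$, and we condition on it. By the
identity $GG^*=G^*G=\Im G/\Im z$, each row and column of $B$ has squared norm at
most $6M^{1-\kappa}$. We claim that, for any fixed $D'$, with probability at
least $1-M^{-D'}$,
\begin{equation}\label{eq:lde}
\max_d|(\mathbf x^*B)_d|+\big|\mathbf x^*B\mathbf x-N^{-1}\tr B\big|=o(1)~.
\end{equation}

Write $\mathbf x=\mathbf y+\mathbf v$, where $y_c$ is the centred version of
$x_c\one\{|x_c|\le M^{-1/10}\}$. The fourth moment bound gives
\[\begin{gathered}
\PP\{|x_c|>M^{-1/10}\}\le M^{-3/2}~,\qquad
|\EE x_c\one\{|x_c|\le M^{-1/10}\}|\le M^{-3/2}~,\\
\EE|y_c|^2=1/N+O(M^{-3/2})~.
\end{gathered}\]
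The probability that $r$ coordinates of $\mathbf x$ exceed $M^{-1/10}$ is at most
$(2M^{-1/2})^r$. Hence $\|\mathbf v\|_1\le C_{D'}\delta_M+2M^{-1/2}$ with the
required probability.

By Rosenthal's inequality, for $p\ge4$ and any set $S$ of indices,
\[ \Big\|\sum_{c\in S}\bar y_cB_{cd}\Big\|_p
\le C_p\big(M^{-\kappa/2}+M^{-(1-2/p)/10}\big)\le C_pM^{-\kappa/2}~. \]
The same bound holds for $\sum_{d\in S}B_{cd}y_d$ and for
$\sum_c(|y_c|^2-\EE|y_c|^2)B_{cc}$. The sum $\sum_d y_d\sum_{c<d}\bar y_cB_{cd}$
is a martingale in $d$, and $\sum_d(\EE|y_d|^2+\EE|y_d|^p)\le C$. So the
martingale form of Rosenthal's inequality bounds its $L^p$ norm by
$C_pM^{-\kappa/2}$ as well. The terms with $c>d$ are symmetric. By Markov's
inequality, the entries of $\mathbf y^*B$ and $B\mathbf y$, and the number
$\mathbf y^*B\mathbf y-N^{-1}\tr B$, are at most $M^{-\kappa/4}$ with the
required probability. The terms involving $\mathbf v$ are at most
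$C(\|\mathbf v\|_1+\|\mathbf v\|_1^2)$. This proves (\ref{eq:lde}).

Assume from now on that (\ref{eq:lde}) holds for all $a$ and for all $z$ in a
grid of mesh $M^{-3}$ in $\mathcal D$. Let $\Gamma'(z)$ be the largest modulus of
an entry of $G(z)$ or of one of the $G^{(a)}(z)$. Suppose that $\Gamma'(z)\le6$ at
a point of the grid. We use the standard relations
\[\begin{gathered}
G_{aa}^{-1}=X_{aa}-z-\mathbf x^*G^{(a)}\mathbf x~,\qquad
G_{ab}=-G_{aa}(\mathbf x^*G^{(a)})_b\quad(b\ne a)~,\\
G^{(a)}_{cd}=G_{cd}-G_{ca}G_{ad}/G_{aa}~,\qquad
|\tr G-\tr G^{(a)}|\le1/\Im z~.
\end{gathered}\]
They give $G_{ab}=o(1)$ and $G_{aa}^{-1}=-z-m+o(1)$. In particular, $|G_{aa}|$
and $|z+m|$ are bounded away from zero, so $G_{aa}=-(z+m)^{-1}+o(1)$. Averaging
over $a$, we obtain $G_{aa}=m+o(1)$ and $m^2+zm+1=o(1)$. As $|z|\le\sqrt{10}$,
this forces $|m|\le3.5$. Also $G^{(a)}_{cd}=G_{cd}+o(1)$. Thus $\Gamma'(z)\le6$
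implies $\Gamma'(z)\le4$.

The function $\Gamma'$ is $M^2$-Lipschitz on $\mathcal D$, and $\Gamma'\le1$ when
$\Im z=1$. Descending along the grid, we find that $\Gamma'\le5$ on $\mathcal D$.
\end{proof}

\begin{lemma}\label{l:loop}
Let $\sqrt N X$ be a GOE or GUE matrix. Then
$\|m(z(\zeta))+1\|_p\le C_pM^{-1/3}$ and $\|Y\|_p\le C_p$ for every $p$.
\end{lemma}

\begin{proof}
Let $P=m^2+zm+1=m^2+N^{-1}\tr XG$ and $\Phi=P^{p-1}\bar P^p$, where $p$ is a
positive integer. Gaussian integration by parts gives
\[ \EE|P|^{2p}=-\frac{2-\beta}{N^2}\,\EE\,\Phi\tr G^2
+\frac{2}{\beta N^2}\,\EE\tr(G\,\nabla\Phi)~, \]
where $\nabla P=-(2m+z)G^2/N$ and $\nabla\bar P=-(2\bar m+\bar z)G^{*2}/N$. Since
$\tr|G|^2=N\Im m/\Im z$ and $\|G\|\le1/\Im z$,
\[ \EE|P|^{2p}\le C_p\,\EE\Big[\frac{\Im m}{N\Im z}|P|^{2p-1}
+\frac{|2m+z|\Im m}{(N\Im z)^2}|P|^{2p-2}\Big]~. \]
Put $u=M^{1/3}|m+1|$ and $Q=M^{2/3}|P|$. From $P=(m+1)^2+(z-2)m$ we get
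$u\le C(1+Q^{1/2})$. Also $\Im m\le M^{-1/3}u$ and $|2m+z|\le CM^{-1/3}(1+u)$.
Hence $\EE Q^{2p}\le C_p\EE(1+Q)^{2p-1/2}$, so all the moments of $Q$ and $u$ are
bounded. Finally, $Y\le CM^{1/3}\Im m(z(i))$.
\end{proof}

\section{Reduction to Gaussian entries}\label{s:comp}

Fix $K\ge1$. For each $M$, let $\mathcal A$ be a set of at most $M^K$ pairs
$\alpha=(\tau_\alpha,I_\alpha)$, where $I_\alpha\subset\{1,\dots,2M\}$ and
$N_\alpha=\#I_\alpha\ge M/2$. Let
\[ X_\alpha=N_\alpha^{-1/2}\big(H_{\tau_\alpha}(a,b)\big)_{a,b\in I_\alpha}~, \]
and let $L_\alpha$, $Y_\alpha$ be the corresponding quantities of
Section~\ref{s:count}. An \emph{observable} is a function
\[ O=c_0+c_1L_{\alpha_1}(\zeta_1)+c_2L_{\alpha_2}(\zeta_2)~,\qquad
c_0\in\mathbb R~,\quad c_1,c_2\in[-1,1]~. \]
We write $\PP_H$ or $\PP_W$ to indicate the matrix to which these definitions
are applied.

An \emph{envelope} is a family of random variables
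$H^*(a,b)\ge\max_\alpha|H_{\tau_\alpha}(a,b)|$, each determined by the process
$H_\bullet(a,b)$, such that
\begin{equation}\label{eq:env}
\PP\{H^*(a,b)>R\}\le\rho(R)\begin{cases}R^{-4}~,&a\ne b\\R^{-2}~,&a=b\end{cases}
\qquad(1\le R\le\sqrt M)~.
\end{equation}
Here $\rho$ is a bounded function, independent of $M$, which decreases to zero.

\begin{lemma}\label{l:comp}
Assume H1), H3), (LY), and the existence of an envelope.
\begin{enumerate}
\item There is $\delta=\delta_M\to0$ such that, with probability $1-o(1)$, we have
$H^*(a,b)\le\delta\sqrt M$ for all $a,b\le2M$, and $\Gamma(X_\alpha)\le5$ for
all $\alpha$.
\item For any collection of at most $M^K$ observables $O_\nu$ and any fixed
$\epsilon\in(0,1]$,
\[ \PP_H\big\{\max_\nu O_\nu<\epsilon,\ \max_\alpha Y_\alpha\le2M^\kappa\big\}
\ge\PP_W\big\{\max_\nu O_\nu\le0\big\}-o(1)~. \]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $\delta=\max(M^{-1/4},\rho(M^{1/4})^{1/5})$. By
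(\ref{eq:env}), the event $\{H^*(a,b)>\delta\sqrt M\}$ has probability $o(M^{-2})$
if $a\ne b$, and $o(M^{-1})$ if $a=b$. So with probability $1-o(1)$ none of these
events occurs. For $e=(a,b)$, $a\le b\le2M$, define the vector
\[ x_e=\Big(M^{-1/2}H_{\tau_\alpha}(a,b)\,\one\{H^*(a,b)\le\delta\sqrt M\}\Big)_{\alpha\in\mathcal A}~, \]
and let $|x_e|$ be the largest modulus of its coordinates. We now regard
$X_\alpha$ and the observables as functions of the array $x=(x_e)$.

If $\PP\{|h|>R\}\le CR^{-r}$ for all $R$, then
$\EE|h|^k\one_A\le C'\PP(A)^{1-k/r}$ for $k<r$ and every event $A$. We apply this
with (LY) and H3), and we integrate (\ref{eq:env}). The vectors $x_e$ are
independent, $|x_e|\le\delta$, and
\begin{equation}\label{eq:mom}\begin{aligned}
|\EE x_e|&\le CM^{-2}~,&\quad\EE|x_e|^4&\le M^{-2+\kappa}&\qquad&(a<b)~,\\
|\EE x_e|&\le CM^{-1}~,&\quad\EE|x_e|^2&\le M^{-1+\kappa}&&(a=b)~.
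\end{aligned}\end{equation}
Moreover, for $a<b$, the truncation changes the expectation of a product of two
real coordinates of $x_e$ by $O(M^{-2})$.

Define $y=(y_e)$ in the same way from $W$, using
$W^*(a,b)=\max_\alpha|W_{\tau_\alpha}(a,b)|$. It has all the same properties,
since $\|W^*(a,b)\|_p\le C_p\sqrt{\log M}$ for every $p$. In particular, the
second moments of $x_e$ and $y_e$ agree up to $O(M^{-2})$ for $a<b$.

Call a random array \emph{hybrid} if its entries are independent, and each is
distributed as $x_e$, as $y_e$, or as one of these times an independent random
sign. By Lemma~\ref{l:local}, a hybrid array satisfies
$\max_\alpha\Gamma(X_\alpha)\le5$ with probability $1-O(M^{-D})$ for every $D$.
This proves item~1. On the same event, Lemma~\ref{l:pert} gives
\begin{equation}\label{eq:good}
\max_\alpha\Gamma(X_\alpha)\le10
\end{equation}
for every array obtained by multiplying at most two entries by numbers in $[0,1]$.

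\smallskip\noindent\emph{The test function.} Add the observables
$Y_\alpha-M^\kappa$ to the collection. By Lemma~\ref{l:loop}, this changes
$\PP_W\{\max O_\nu\le0\}$ by $o(1)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal
to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put
\[ F=\chi(S)~,\qquad S=\sum_\nu\exp\big((O_\nu-\epsilon)\log^2M\big)~. \]
Then $\one\{\max O_\nu\le0\}\le F\le\one\{\max O_\nu<\epsilon\}$. It therefore
suffices to prove that $\EE F(x)-\EE F(y)\to0$.

Let $D_{e_1}\cdots D_{e_k}F$ be the tensor of partial derivatives with respect to
the real coordinates of $x_{e_1},\dots,x_{e_k}$, where $1\le k\le6$. It vanishes
unless $S\le1$, and in that case all $Y_\alpha\le2M^\kappa$. An observable depends
on at most four real coordinates of each $x_e$. So if $S\le1$ and (\ref{eq:good})
holds, then (\ref{eq:der}) gives $\|D_{e_1}\cdots D_{e_k}O_\nu\|_1\le C\Psi$. The
norm $\|\cdot\|_1$ is multiplicative under tensor products, and the exponential
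weights in $S$ add up to at most one. The chain rule now shows that, under
(\ref{eq:good}),
\begin{equation}\label{eq:Fder}
\|D_{e_1}\cdots D_{e_k}F\|_1\le C\Psi\log^{12}M\le\Psi_*:=M^{-1/3+3\kappa}~.
\end{equation}
Without (\ref{eq:good}), the same argument with $\|G\|\le CM^{2/3}$ gives the
bound $M^C$. Below, derivatives are evaluated only at hybrid arrays with at most
two entries multiplied by numbers in $[0,1]$. The exceptional event thus
contributes $O(M^{-D})$ to each expectation, and we omit it.

\smallskip\noindent\emph{Third derivatives.} Let $e=(a,b)$, $a<b$, and let $x^0$
be a hybrid array with the entry $e$ set to zero. We claim that
\begin{equation}\label{eq:third}
\|\EE D_e^3F(x^0)\|_1\le CM^{-1/2+\kappa}\Psi_*~.
\end{equation}
Change the signs of all the off-diagonal entries whose index contains $a$. This
conjugates every $X_\alpha$ by a diagonal matrix of signs. Hence it preserves $F$
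and changes the sign of $D_e^3F$. It follows that the expectation in
(\ref{eq:third}) is exactly zero if these entries have symmetric distributions.

We reach this situation by multiplying the entries $x_{e'}$ in question by
independent random signs, one at a time. At each step, expand $D_e^3F$ in
$x_{e'}$ about zero. The terms of order $0$ and $2$ are not affected by the sign.
By (\ref{eq:mom}) and (\ref{eq:Fder}), the expectation of the term of order $1$
is $O(M^{-2}\Psi_*)$, and that of the remainder is $O(M^{-3/2+\kappa}\Psi_*)$.
There are at most $2M$ steps, and (\ref{eq:third}) follows.

\smallskip\noindent\emph{Replacement.} Replace $x_e$ with $y_e$, one entry at a
time. For an off-diagonal $e$, expand $F$ in this entry about zero up to order
three. The terms of order zero cancel. The terms of order one and two contribute
$O(M^{-2}\Psi_*)$ to the change of $\EE F$. By (\ref{eq:third}), those of order
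three contribute
\[ O\big(M^{-3/2+\kappa}\cdot M^{-1/2+\kappa}\Psi_*\big)~. \]
The remainder contributes $O(M^{-2+\kappa}\Psi_*)$. For a diagonal $e$, expansion
to order one shows that $\EE F$ changes by $O(M^{-1+\kappa}\Psi_*)$. Summing over
$e$, we obtain
\[ |\EE F(x)-\EE F(y)|\le CM^{2\kappa}\Psi_*=CM^{-1/3+5\kappa}\to0~.\qedhere \]
\end{proof}

\section{Continuity estimates}\label{s:cont}

This section deals with Gaussian matrices only. The first lemma is a variant of
the rotation argument of Maurey and Pisier \cite{P}.

\begin{lemma}\label{l:rot}
Let $U,U'$ be jointly Gaussian vectors, each of them standard. Suppose that
$\Sigma=\EE UU'^T$ satisfies $\|I-\Sigma\|\le\theta\le1/4$ in the operator norm.
Then every Lipschitz function $f$ satisfies
\[ \|f(U)-f(U')\|_p\le C_p\sqrt\theta\,\big\||\nabla f(U)|\big\|_p~. \]
\end{lemma}

\begin{proof}
Let $\widetilde U$ be an independent standard Gaussian vector. Suppose first that
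$\Sigma=I\cos\phi$. Then $(U,U')$ is distributed as $(U_0,U_\phi)$, where
$U_u=U\cos u+\widetilde U\sin u$. The derivative $\dot U_u$ is standard and
independent of $U_u$. Integrating $\nabla f(U_u)\cdot\dot U_u$ over $[0,\phi]$
proves the claim, since $\phi\le C\sqrt\theta$.

In general, let $U''=(1-\theta)U+\sqrt{1-(1-\theta)^2}\,\widetilde U$, and put
$A=I-(1-\theta)\Sigma$. Then $\|A\|\le2\theta$ and $A+A^T\ge2\theta I$, whence
$\|I-A/(2\theta)\|\le1$. So there are jointly Gaussian standard vectors $Z_1,Z_2$
with $\EE Z_1Z_2^T=I-A/(2\theta)$. If $Z$ is standard and independent of them,
then $(U'',U')$ is distributed as
\[ \big(\sqrt{1-2\theta}\,Z+\sqrt{2\theta}\,Z_1~,\ \sqrt{1-2\theta}\,Z+\sqrt{2\theta}\,Z_2\big)~. \]
Apply the special case to the pairs $(U,U'')$, $(U'',Z)$ and $(Z,U')$.
\end{proof}

Up to the factor $\sqrt{2/\beta}$, a GOE or GUE matrix is a standard Gaussian
vector for the Hilbert--Schmidt inner product. We apply the lemma to pairs of
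such matrices in which distinct entries are independent (and, for $\beta=2$,
jointly circular off the diagonal). One may then take $\theta=\max_e|1-c_e|$,
where $c_e$ is the (complex) correlation of the two copies of the entry $e$.

Let $L_{\tau,N}(\zeta)$ be the function $L(\zeta)$ of the matrix
$N^{-1/2}(W_\tau(a,b))_{a,b\le N}$.

\begin{lemma}\label{l:incr}
Assume R1). For $\tau,\tau'=O(M^{-1/3})$, $N,N'=M+O(M^{2/3})$ and every $p$,
\[ \|L_{\tau,N}(\zeta)-L_{\tau',N'}(\zeta)\|_p
\le C_p\big(M^{1/3}|\tau-\tau'|+M^{-2/3}|N-N'|\big)^{1/2}~. \]
\end{lemma}

\begin{proof}
The gradient of $L_{\tau,N}$ with respect to $W_\tau$ is $N^{-1/2}\Im G$. Its
squared norm is at most $\Im m/\Im z$, which is $O(M^{1/3})$ in every $L^p$ by
Lemma~\ref{l:loop}. For $N=N'$ the claim thus follows from Lemma~\ref{l:rot} with
$\theta=C|\tau-\tau'|$.

Now fix $\tau$ and omit it from the notation. Write
\[ N^{-1/2}\big(W(a,b)\big)_{a,b\le N+1}=
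\begin{pmatrix}X&\mathbf b\\\mathbf b^*&c\end{pmatrix}~, \]
and let $G$ and $m$ refer to $X$. Put $z=z(\zeta)$ and
$z'=z+2\sqrt{1+1/N}-2=z+N^{-1}+O(N^{-2})$. Then $L_{N+1}(\zeta)$ is the sum of
$\arg(z'-\mu)$ over the eigenvalues $\mu$ of the displayed matrix. By the Schur
complement formula,
\begin{equation}\label{eq:step}
L_{N+1}(\zeta)-L_N(\zeta)=-N\int_z^{z'}\Im m(w)\,dw
+\arg\big(z'-c+\mathbf b^*G(z')\mathbf b\big)~.
\end{equation}
The last argument lies in $(0,\pi)$; the branch is identified by continuity in
$z'$ from $i\infty$.

Below, $O_p$ denotes a bound in every $L^p$. By Lemma~\ref{l:loop}, on the
segment $[z,z']$ we have $|m'|\le\Im m/\Im z=O_p(M^{1/3})$. Hence the first term
of (\ref{eq:step}) equals $-\Im m(z')+O_p(M^{-2/3})$. The second term is
$\arg(1+u)$, where
\[ u=(z'-2)+(m(z')+1)+\Delta_N~,\qquad \Delta_N=\mathbf b^*G(z')\mathbf b-m(z')-c~. \]
Given $X$, the variable $\Delta_N$ is a centred Gaussian polynomial of degree
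two, with variance at most $C(N^{-2}\tr|G|^2+N^{-1})$. Since
$N^{-2}\tr|G|^2=\Im m/(N\Im z)$, both $\Delta_N$ and $u$ are $O_p(M^{-1/3})$.
Throughout the upper half-plane, $|\arg(1+u)-\Im u|\le C|u|^2$. The terms
$\Im m(z')$ cancel, and we are left with
\[ L_{N+1}(\zeta)-L_N(\zeta)=\Im\Delta_N+O_p(M^{-2/3})~. \]
The $\Delta_N$ are martingale differences for the filtration generated by the
corners. Burkholder's inequality gives
$\|L_{N+k}-L_N\|_p\le C_p(k^{1/2}M^{-1/3}+kM^{-2/3})$. For $k=O(M^{2/3})$ this is
the required bound.
\end{proof}

\section{Proofs of the theorems}\label{s:pf}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By (LY), H3) and the union bound, $\max_p|H_{\tau_p}(a,b)|$ is an envelope. The
vectors $v^W$ are tight, since the top eigenvalues of the GOE and GUE converge to
the Airy$_\beta$ point process. Passing to a subsequence, we may assume that
their distributions converge to a measure $\mathsf P$. We must show the same
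for $v^H$.

Fix a compact box $B=\prod[a_{p,j},b_{p,j}]$, a number $\ell\in(0,1]$, and a large
$K$. Take $\eta$ from Lemma~\ref{l:count}, applied with $K+1$. If $v\in B$ and all
$Y_p\le K$, then
\[ n_p(a_{p,j}-\ell)\ge j-\tfrac14~,\qquad n_p(b_{p,j}+\ell)\le j-\tfrac34~,\qquad
Y_p\le K \]
for all $p,j$. These are inequalities for observables. If they hold up to an
error smaller than $1/4$, then Lemma~\ref{l:count} shows that $v$ lies in the box
$B'=\prod[a_{p,j}-2\ell,b_{p,j}+2\ell]$. By Lemmata~\ref{l:comp} and~\ref{l:loop},
\[ \PP\{v^H\in B'\}\ge\PP\{v^W\in B\}-C/K-o(1)~. \]
As $K$ and $\ell$ are arbitrary, $\liminf\PP\{v^H\in U\}\ge\mathsf P(U)$ for every
open box $U$. Any open set contains a finite disjoint union of open boxes of
almost the same $\mathsf P$-measure. So the inequality holds for all open sets,
and this is weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdd} (sufficiency)]
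Let $W'$ be the matrix of Example~1. By interlacing, passing from the corner $N$
of $W'_\tau$ to the corner $N+1$ decreases the $j$-th rescaled eigenvalue by at
most $CM^{-1/3}$. Both eigenvalues have the same limiting distribution, so their
difference tends to zero in probability. The quoted theorem therefore holds with
the integer part in (\ref{eq:scaling}), and also if $N(t)$ is shifted by $O(1)$.
The argument below allows such shifts, so it covers the interpolated process too.

Fix points $(s_p,t_p)$, $p\le k$, and let $\tau_p=s_pM^{-1/3}$. By
Theorem~\ref{thm:inv}, it suffices to compare $W$ with $W'$. We couple them entry
by entry, using the same diagonal for both. For an off-diagonal entry $w$ of $W$,
let
\[ \Sigma_{pr}=\EE w(\tau_p)\overline{w(\tau_r)}~,\qquad
\widehat\Sigma_{pr}=\Sigma_{pr}-\Sigma_{p1}\Sigma_{1r}~. \]
Realise $w$ as
$w(\tau_p)=\Sigma_{p1}g_0+\sum_{r=1}^k(\widehat\Sigma^{1/2})_{pr}g_r$, where the
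$g_r$ are independent standard Gaussian variables, real or complex according to
$\beta$. Realise the entry $w'$ of $W'$ in the same way, with the same $g_r$.

By H2), $\Sigma-\Sigma'=o(M^{-1/3})$, and the positive semidefinite matrices
$M^{1/3}\widehat\Sigma$ and $M^{1/3}\widehat\Sigma'$ have a common limit. The
square root is continuous, so uniformly over the entries
\[ \EE w(\tau_p)\overline{w'(\tau_p)}
=|\Sigma_{p1}|^2+\widehat\Sigma_{pp}+o(M^{-1/3})=1+o(M^{-1/3})~. \]
An eigenvalue is a $1$-Lipschitz function of the matrix. By Lemma~\ref{l:rot},
the $j$-th eigenvalues of a corner of $W_{\tau_p}$ and of the same corner of
$W'_{\tau_p}$ differ by $o(M^{-1/6})$ in $L^2$. This is negligible in
(\ref{eq:scaling}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:func} (sufficiency)]
In view of Theorem~\ref{thm:fdd}, we only need (\ref{eq:equi}). Let
$Q=[-T,T]^2$. For $q=(s,t)\in Q$, write $L(\zeta;q)$, $Y(q)$ and $n(E;q)$ for the
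quantities attached to the corner $N(t)$ of $H_{sM^{-1/3}}$.

\smallskip\noindent\emph{Step 1: for each $\zeta$, (\ref{eq:equi}) holds with
$L(\zeta;\cdot)$ in place of ${}_M\lambda_j$.} Divide the window
$|\tau|\le TM^{-1/3}$ into $O(M^{3/\gamma})$ equal cells of length at most
$M^{-3/\gamma}$. Let $\mathcal A$ consist of the pairs $(\tau,\{1,\dots,N(t)\})$,
where $\tau$ is an endpoint of a cell and $|t|\le T$. Let $H^*(a,b)$ be the
supremum of $|H_\tau(a,b)|$ over the whole window. For $R\le\sqrt M$ the window is
contained in $|\tau|\le TR^{-2/3}$. Hence $H^*$ is an envelope, by (LY$^*$)
and R3).

Equip $\mathcal A$ with the distance $d=M^{1/3}|\tau-\tau'|+M^{-2/3}|N-N'|$. For
the Gaussian counterpart, Lemma~\ref{l:incr} and Kolmogorov's chaining argument
(with $p=16$) give
\[ \EE_W\max_{d(\alpha,\alpha')\le\sigma}|L_\alpha(\zeta)-L_{\alpha'}(\zeta)|
\le C\sigma^{1/4}~, \]
uniformly in $M$. Apply Lemma~\ref{l:comp} to the observables
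$L_\alpha(\zeta)-L_{\alpha'}(\zeta)-\epsilon$ with $d(\alpha,\alpha')\le\sigma$.
With probability at least $1-C\sigma^{1/4}/\epsilon-o(1)$, the matrix $H$
satisfies
\[ \max_{d(\alpha,\alpha')\le\sigma}|L_\alpha(\zeta)-L_{\alpha'}(\zeta)|\le2\epsilon~,
\qquad Y_\alpha\le2M^\kappa~,\qquad\Gamma(X_\alpha)\le5~,\qquad H^*\le\delta\sqrt M \]
for all $\alpha$ and all entries.

It remains to treat the times inside the cells. By R2), a given entry oscillates
by more than $M^{-3}$ in a given cell with probability at most $CM^{-3}$. Fix an
integer $r>3/\gamma$. By independence, the probability that some cell has $r$ such
entries is at most $CM^{3/\gamma}(C/M)^r=o(1)$. Off this event, and on the event
above, the normalised corner at any time in a cell is $X_\alpha+V$. Here $\alpha$
corresponds to an endpoint of the cell, and
\[ \|V\|_1\le C(r\delta+M^{-3/2})=o(1)~. \]
By Lemma~\ref{l:pert}, $L(\zeta)$ differs from $L_\alpha(\zeta)$ by at most
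$\Psi=o(1)$. This completes Step~1.

\smallskip\noindent\emph{Step 2: two tightness statements.} The variable $Y(0,0)$
is tight, by Lemmata~\ref{l:loop} and~\ref{l:comp}. By Step~1, so is $\sup_QY$.

Next, apply Lemma~\ref{l:rot} to the eigenvalues in Example~1, and let
$M\to\infty$. We find that the limit satisfies
$\|\lambda_j(s,0)-\lambda_j(s',0)\|_p\le C_p|s-s'|^{1/2}$. Its two-point
distributions depend only on the $\ell_1$ distance, so the same bound holds for
any two points of the plane. By Kolmogorov's criterion, $\lambda_j$ has a
continuous real-valued modification. In particular, $\sup_Q|\lambda_j|<\infty$
almost surely.

\smallskip\noindent\emph{Step 3: the eigenvalues.} Fix $j$ and
$\ell,\epsilon\in(0,1)$. Choose $K$ so that
\[ \PP\{\sup\nolimits_Q|\lambda_j|\ge K-2\}\le\epsilon~,\qquad
\limsup_M\PP\{\sup\nolimits_QY>K\}\le\epsilon~, \]
and take $\eta$ from Lemma~\ref{l:count}. By Step~1, there is $\sigma>0$ such
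that, with probability at least $1-\epsilon-o(1)$,
\[ |n(E;q)-n(E;q')|<\tfrac12\qquad
\big(E\in\ell\mathbb Z\cap[-K,K],\ \|q-q'\|_1\le2\sigma\big)~. \]
Take a finite $\sigma$-net in $Q$. By Theorem~\ref{thm:fdd}, with probability at
least $1-\epsilon-o(1)$ we have $|{}_M\lambda_j|\le K-2$ on the net.

Assume that these two events occur and that $\sup_QY\le K$. Let $q_0$ belong to
the net, and let $\|q-q_0\|_1\le2\sigma$. Choose $E\in\ell\mathbb Z$ with
$\ell\le{}_M\lambda_j(q_0)-E<2\ell$. By Lemma~\ref{l:count},
$n(E;q_0)\ge j-\frac14$, so $n(E;q)>j-\frac34$. By the same lemma,
${}_M\lambda_j(q)>E-\ell>{}_M\lambda_j(q_0)-3\ell$. The symmetric argument gives
${}_M\lambda_j(q)<{}_M\lambda_j(q_0)+3\ell$. Thus, with probability at least
$1-3\epsilon-o(1)$, the values of ${}_M\lambda_j$ at any two points at distance at
most $\sigma$ differ by at most $6\ell$. This is (\ref{eq:equi}).
\end{proof}

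\begin{proof}[Proof of Theorems~\ref{thm:fdd} and~\ref{thm:func} (necessity)]
Let $H$ be homogeneous. Then (LY$^*$) implies (LY), so only the necessity
assertions remain. Suppose that, for some $c>0$ and along a sequence
$R\to\infty$,
\[ \PP\Big\{\sup_{|\tau|\le TR^{-2/3}}|H_\tau(1,2)|>R\Big\}\ge cR^{-4}~. \]
This holds with $T=0$ if (LY) fails, and with some $T>0$ if (LY$^*$) fails.

Take $M=\lfloor R^2/25\rfloor$. With probability bounded away from zero, there are
$a<b\le M$ and $|\tau|\le TM^{-1/3}$ such that $|H_\tau(a,b)|>5\sqrt M$. By right
continuity, $\tau$ can be taken from a fixed countable set. We choose
$(a,b,\tau)$ as a function of the off-diagonal entries. By independence and H3),
$|H_\tau(a,a)|$ and $|H_\tau(b,b)|$ are then at most $\sqrt M$ with conditional
probability $1-o(1)$. The $2\times2$ submatrix on $\{a,b\}$ shows that
$\xi_1(\tau,M)\ge4\sqrt M$. Therefore
\begin{equation}\label{eq:blow}
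\limsup_{M\to\infty}\PP\Big\{\sup_{|s|\le T}{}_M\lambda_1(s,0)\ge M^{2/3}\Big\}>0~.
\end{equation}
For $T=0$ this excludes convergence of the marginals. For $T>0$ it excludes
locally uniform convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In Example~2, the correlation is $e^{-|\tau-\tau'|}$, and an entry changes during
$J$ with probability at most $|J|$. Also
$\PP\{\sup_\tau|H_\tau(i,j)|>R\}\le3\PP\{|H_0(i,j)|>R\}$. Hence $H$ is regular,
and (LY) implies (LY$^*$). The necessity proof with $T=0$ uses only the matrix
$H_0$.

In item~2, R1) follows from H2) and stationarity. To verify R2), we use the
forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Let
$Z_0,\dots,Z_n$ be the states at equally spaced times in $J$, including its
endpoints, and let $\Pi$ be the transition operator of this chain. Put
$f_k=f(Z_k)$ and $g_k=(\Pi f-f)(Z_k)$. Then
\[ D_k=f_k-f_{k-1}-g_{k-1}~,\qquad D_k^*=f_{k-1}-f_k-g_k \]
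are forward and backward martingale differences, respectively, and
\[ 2(f_l-f_0)=\sum_{k\le l}(D_k-D_k^*)+g_0-g_l~. \]
The second moments of $D_k$, $D_k^*$ and $g_k$ are at most
$\EE|f_1-f_0|^2\le C|J|/n$. By Doob's inequality,
$\EE\max_l|f_l-f_0|^2\le C|J|$. Letting $n\to\infty$, we get
$\EE(\osc_Jf(Z))^2\le C|J|$. This gives R2) for any $\gamma\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Item 1.} Let $\mathsf g$ be the standard Gaussian measure. Let $\nu$ be a
symmetric probability measure of variance one, with a positive density and with
$\nu\{|x|>R\}\asymp R^{-3}$. Put $r=d\nu/d\mathsf g$. Consider the process $h$
which jumps from $x$, at rate $r(x)$, to an independent sample of $\nu$. The
holding times after the first jump are independent and identically distributed,
so $h$ does not explode. Since $\mathsf g(dx)r(x)\nu(dy)=\nu(dx)\nu(dy)$, the
process is reversible with respect to $\mathsf g$; we take it stationary. After a
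jump, its sign is symmetric and independent of the initial state. Hence
\[ \EE h(0)h(u)=\int x^2e^{-r(x)u}\,\mathsf g(dx)=1-u+o(u)\qquad(u\downarrow0)~. \]
Use independent copies of $h$ above the diagonal, and take the diagonal from
Example~1. The resulting matrix satisfies H1)--H3) and belongs to the GOE at each
time. It is regular by the proof of Corollary~\ref{cor}.

A jump occurs in $[0,u]$ with probability $\int(1-e^{-ru})\,d\mathsf g\sim u$, and
the first jump lands at an independent point with distribution $\nu$. Taking
$u=R^{-2/3}$, we obtain
\[ \PP\Big\{\sup_{|\tau|\le R^{-2/3}}|h(\tau)|>R\Big\}\ge cR^{-11/3}~. \]
Thus (LY$^*$) fails with $T=1$, and (\ref{eq:blow}) applies.

\smallskip\noindent\emph{Item 2.} Let $h_0$ be a random sign, resampled at rate
one. For $n\ge1$ put $a(\tau)=2^{-n}$ on $[2^{-n},2^{-n+1})$, and put $a(\tau)=0$
for all other $\tau$. Divide the $n$-th interval into $2^{512^n}$ equal half-open
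pieces, and let $\omega(\tau)$ be an independent random sign on each piece. The
process
\[ h=\sqrt{1-a^2}\,h_0+a\,\omega \]
is symmetric, bounded and c\`adl\`ag. It has variance one and covariance
$1-|\tau-\tau'|+O(\tau^2+\tau'^2)$. Use independent copies of $h$ above the
diagonal, and zeros on the diagonal.

For $M=8^n$ the $n$-th interval corresponds to $1\le s<2$, and it has $2^{M^3}$
pieces. With probability $1-o(1)$, on one of them $\omega=+1$ for all the entries
of the $M\times M$ corner. Choose a time $\tau$ in this piece independently of the
processes $h_0$, and test the corner on the constant unit vector. The part coming
from $h_0$ has bounded variance, so $\xi_1(\tau,M)\ge M^{2/3}/2$ with probability
$1-o(1)$. Hence $\sup_{|s|\le2}{}_M\lambda_1(s,0)\to\infty$ in probability along
this sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~Aggarwal, Bulk universality for generalized Wigner matrices with
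few moments, Probab.\ Theory Related Fields 173 (2019).

\bibitem{BCEHK} Z.~Bao, G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, O.~Kolupaiev,
Decorrelation transition in the Wigner minor process, arXiv:2503.06549.

\bibitem{BCEHK2} Z.~Bao, G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, O.~Kolupaiev,
Law of fractional logarithm for random matrices, arXiv:2503.18922.

\bibitem{B} A.~Borodin, CLT for spectra of submatrices of Wigner random matrices,
II: Stochastic evolution, MSRI Publ.\ 65 (2014).

\bibitem{BMP} P.~Bourgade, K.~Mody, M.~Pain, Optimal local law and central limit
theorem for $\beta$-ensembles, Comm.\ Math.\ Phys.\ 390 (2022).

\bibitem{CCK} V.~Chernozhukov, D.~Chetverikov, K.~Kato, Gaussian approximations
and multiplier bootstrap for maxima of sums of high-dimensional random vectors,
Ann.\ Statist.\ 41 (2013).

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau, J.~Yin, Spectral statistics of
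Erd\H{o}s--R\'enyi graphs I: Local semicircle law, Ann.\ Probab.\ 41 (2013).

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau, J.~Yin, Rigidity of eigenvalues of
generalized Wigner matrices, Adv.\ Math.\ 229 (2012).

\bibitem{FN} P.~J.~Forrester, T.~Nagao, Determinantal correlations for classical
projection processes, J.\ Stat.\ Mech.\ (2011).

\bibitem{GXZ} V.~Gorin, J.~Xu, L.~Zhang, Airy$_\beta$ line ensemble and its
Laplace transform, arXiv:2411.10829.

\bibitem{HXX} J.~Huang, S.~Xu, Y.~Xu, Dynamical edge universality and the
Airy$_\beta$ line ensemble, arXiv:2611.25364.

\bibitem{LLM} B.~Landon, P.~Lopatto, J.~Marcinek, Comparison theorem for some
extremal eigenvalue statistics, Ann.\ Probab.\ 48 (2020).

\bibitem{LY} J.~O.~Lee, J.~Yin, A necessary and sufficient condition for edge
universality of Wigner matrices, Duke Math.\ J.\ 163 (2014).

\bibitem{LZ} T.~Lyons, W.~Zheng, A crossing estimate for the canonical process on
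a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988).

\bibitem{P} G.~Pisier, Probabilistic methods in the geometry of Banach spaces,
Lecture Notes in Math.\ 1206, Springer, 1986.

\bibitem{SX} K.~Schnelli, Y.~Xu, Convergence rate to the Tracy--Widom laws for the
largest eigenvalue of Wigner matrices, arXiv:2102.04330.

\bibitem{S} S.~Sodin, A limit theorem at the spectral edge for corners of
time-dependent Wigner matrices, Int.\ Math.\ Res.\ Not.\ 2015, no.~17,
7575--7607; arXiv:1312.1007.

\bibitem{Sicm} S.~Sodin, Several applications of the moment method in random
matrix theory, arXiv:1406.3410.

\bibitem{Sosh} A.~Soshnikov, Universality at the edge of the spectrum in Wigner
random matrices, Comm.\ Math.\ Phys.\ 207 (1999).

\bibitem{TV} T.~Tao, V.~Vu, Random matrices: universality of local eigenvalue
statistics up to the edge, Comm.\ Math.\ Phys.\ 298 (2010).

\end{thebibliography}

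\end{document}
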